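# Lagrangian pinwheels and symplectomorphisms of Milnor fibres of T-singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaloglou, Bargalló i Gómez and Hauber proved that all Lagrangian pinwheels in the rational homology ball $B_{p,q}$ are Hamiltonian isotopic. We determine the weak homotopy type of the space of pinwheels in the Milnor fibre $B_{d,p,q}$ of every T-singularity $\frac1{dp^2}(1,dpq-1)$ with $p\ge2$. Its components correspond to isotopy classes of vanishing arcs, and each component is weakly contractible. The case $d=1$ is the parametric nearby Lagrangian conjecture for pinwheels. We also show that $\mathrm{Symp}_c(B_{d,p,q})$ is weakly equivalent to the Artin group of type $B_d$, and prove a finiteness theorem for pinwheels in all Milnor fibres of cyclic quotient singularities.

## 1. Introduction

Let $d\ge1$ and let $0<q<p$ be coprime. Put
$$M=B_{d,p,q}=\{xy=z^{dp}-1\}/\mathbb Z_p,\qquad \zeta\cdot(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta^qz)\quad(\zeta^p=1).$$
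The radial Liouville form of $\mathbb C^3$ induces $\lambda$ and $\omega=d\lambda$ on $M$. We have $b_1(M)=0$, $b_2(M)=d-1$ and $B_{p,q}=B_{1,p,q}$. The circle action $(e^{i\theta}x,e^{-i\theta}y,z)$ has moment map $\mu=\frac12(|x|^2-|y|^2)$. Write $w=z^p$ and $\Lambda=\{w\in\mathbb C:w^d=1\}$.

**Pinwheels.** For coprime $0<n<m$, let $\mathbb Z_m$ act on $T^*S^1\times\mathbb C$ by $(\theta,t,z)\mapsto(\theta+2\pi/m,t,e^{2\pi in/m}z)$. A *Lagrangian $(m,n)$-pinwheel* is a compact set consisting of a circle, the *core*, and an embedded open Lagrangian disc, which near the core is symplectically modelled on
$$\{t=0,\ z^m\in[0,\infty)\}\subset (T^*S^1\times\mathbb C)/\mathbb Z_m .\tag{1}$$
This is the definition of [ABH] in different coordinates. Types $(m,n)$ and $(m,m-n)$ describe the same objects, and $(2,1)$-pinwheels are Lagrangian projective planes.

A *vanishing arc* is a smooth embedded arc $\gamma\subset\mathbb C$ from $0$ to some $\eta\in\Lambda$ that otherwise avoids $\Lambda$. We normalise it to agree with $[0,1]$ near $0$ and with $[0,\eta]$ near $\eta$. Isotopies of arcs need not respect this normalisation. We will see that
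$$L_\gamma=\{\mu=0,\ w\in\gamma\}$$
is a $(p,q)$-pinwheel. Put $\gamma_0=[0,1]$ and $L_0=L_{\gamma_0}$. When $d=1$ we write $L_{p,q}$ for $L_0$.

Every $(m,n)$-pinwheel is $\iota(L_{m,n})$ for a symplectic embedding $\iota$ of a neighbourhood of $L_{m,n}\subset B_{m,n}$: one extends the identification near the cores over the disc by Weinstein's theorem [Kh]. A family of pinwheels is *smooth* if, locally in the parameter, $\iota$ can be chosen smoothly. Equivalently, the chart (1) and the disc can locally be chosen smoothly. For $m=2$ this is the usual notion. Let $\mathcal P(M)$ be the space of pinwheels of all types in $M$, with homotopy groups defined by smooth families.

### Previous results

- For $d=1$, Adaloglou, Bargalló i Gómez and Hauber [ABH] proved that every pinwheel in $B_{p,q}$ is Hamiltonian isotopic to $L_{p,q}$. They also proved that $\mathrm{Symp}_c(B_{p,q})\simeq\mathbb Z$, generated by Buck's *pintwist*.
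- Hind, Pinsonnault and Wu [HPW] proved that the space of Lagrangian projective planes in $B_{2,1}=T^*\mathbb{RP}^2$ is weakly contractible.
- For $d\ge2$, Buck [Bu] proved that, up to Hamiltonian isotopy, all Lagrangian *spheres* in $M$ arise from a standard one by Dehn twists and the pintwist. He suggested that these twists generate $\pi_0\mathrm{Symp}_c(M)$.
- For the $A_n$ Milnor fibres (formally $p=1$), $\mathrm{Symp}_c$ is weakly equivalent to the braid group, by Evans [Ev1] and Wu [Wu].

### New results

**Theorem A.** *Let $d\ge1$ and let $0<q<p$ be coprime.*

1. *Every Lagrangian pinwheel in $B_{d,p,q}$, of any type, is carried to some $L_\gamma$ by a compactly supported Hamiltonian isotopy.*
2. *$L_\gamma$ and $L_{\gamma'}$ are Hamiltonian isotopic if and only if $\gamma$ and $\gamma'$ are isotopic.*
3. *Every component of $\mathcal P(B_{d,p,q})$ is weakly contractible.*

For $d=1$ there is one class of arcs, so the connectedness proved in [ABH] is strengthened to weak contractibility. For $d\ge2$ there are infinitely many classes, and all three statements are new.

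Let $\Gamma$ be the mapping class group of compactly supported diffeomorphisms of $\mathbb C$ that fix $0$ and preserve $\Lambda$. Follow $\Lambda$ along a compactly supported isotopy, fixing $0$, from a representative to the identity. This identifies $\Gamma$ with $\pi_1\mathrm{Conf}_d(\mathbb C^*)$, the Artin group of type $B_d$. Configurations are unordered throughout.

**Theorem B.** *The components of $\mathrm{Symp}_c(B_{d,p,q})$ are weakly contractible, and $\pi_0\mathrm{Symp}_c(B_{d,p,q})\cong\Gamma$.*

**Theorem C.** *Let $W$ be the completion of a Liouville filling of the link of a cyclic quotient surface singularity, for example any of its Milnor fibres. For each $(m,n)$, the $(m,n)$-pinwheels in $W$ form finitely many $\mathrm{Symp}_c(W)$-orbits.*

**Corollary D.**

1. *$\pi_0\mathrm{Symp}_c(B_{d,p,q})$ is generated by a pintwist and $d-1$ Dehn twists, as Buck suggested.*
2. *Let $B\subset B_{p,q}$ be a large sublevel set of $|x|^2+|y|^2+|z|^2$. The components of the space of symplectic embeddings $B\to B_{d,p,q}$ correspond to isotopy classes of vanishing arcs. Each is weakly equivalent to $S^1$ if $p\ge3$, and to $SO(3)$ if $p=2$.*

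### Method

As in [ABEHS, ABH], we compactify, rationally blow up the pinwheel, and analyse a singular fibre. We use a different ruling, of the kind used by Lisca [Li], whose fibre class is represented at infinity. This removes the need for neck-stretching. Braids are read off from exceptional spheres, following Evans [Ev1], and the space of pinwheels is studied through a stabiliser, as in [HPW]. The results of [ABH] are used only to name the generator in Corollary D(1).

## 2. Conventions and quoted results

All homotopy statements concern smooth families over compact manifolds, with supports and domains of germs uniform in the parameter. "Fibration" refers to homotopy lifting for such families. For symplectomorphism groups and embedding spaces this gives the usual homotopy groups. Since $H^1_c(M;\mathbb R)=0$, compactly supported symplectic isotopies of $M$ are Hamiltonian.

We use positivity of intersections, adjunction and automatic transversality for spheres [MS, We], together with the following facts.

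**(Q1) Rulings** (McDuff [Mc]; see [We]). Let a closed connected symplectic 4-manifold $Y$ contain embedded symplectic spheres $F,S$ with $F^2=0$ and $F\cdot S=1$. Then $H_2(Y;\mathbb Z)$ is free and is generated by $S$, $F$ and exceptional classes orthogonal to $F$. For every compatible $J$, each exceptional class is represented by a stable genus zero curve, and a stable genus zero curve in class $F$ passes through every point.

**(Q2) Fillings of $S^3$** (Gromov, McDuff, Eliashberg). Let $V,V'$ be compact connected minimal symplectic 4-manifolds with convex boundary diffeomorphic to $S^3$. Then $\mathrm{Symp}_c(\mathrm{int}\,V)$ is weakly contractible, and every germ of symplectomorphism along the boundaries extends to $V\to V'$. Indeed, the boundary is tight, hence standard [El], and [MS, Theorems 9.4.2 and 9.5.2] apply to the completions.

**(Q3) Concave neighbourhoods** ([GS], [LM, Proposition 1.5]). Let $\bigcup A_i$ be a connected symplectic divisor with $\omega$-orthogonal crossings. If there are $z_i>0$ with $\omega(A_j)=\sum_i z_i\,A_i\cdot A_j$ for all $j$, then it has arbitrarily small regular neighbourhoods with concave boundary.

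**(Q4) The parametric symplectic neighbourhood theorem.** Let $A\subset Y$ and $A'\subset Y'$ be symplectic spheres of equal area and square. Prescribe germs of symplectomorphisms $(Y,A)\to(Y',A')$ at finitely many points, with distinct images. The space of extensions to a germ along $A$ is nonempty. It is weakly equivalent to the space of pairs, with the prescribed germs, consisting of an area-preserving map $A\to A'$ and a symplectic lift to the normal bundles. For a single point it is weakly contractible, by Smale's theorem on the disc and $\Omega^2SL_2(\mathbb R)\simeq *$.

**(Q5) Isotopy extension.** A family of isotopies of germs of symplectic embeddings along a compact polyhedron with $H^1(\,\cdot\,;\mathbb R)=0$ extends to compactly supported Hamiltonian isotopies. One cuts off the generating Hamiltonians.

**(Q6) Almost complex structures.** For a divisor $Z$ with $\omega$-orthogonal crossings, let $\mathcal J(Z)$ be the space of compatible $J$ making all components holomorphic. It is nonempty and contractible. For a family of such divisors, $J$ can be chosen in families, extending given choices. This follows by polar decomposition from the convex set of metrics making $TA\perp TA^\omega$ along each component $A$.

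## 3. The neighbourhood of a pinwheel

We first check that $L_0$ is a pinwheel. Near $z=0$, on the $p$-fold cover, $\mu^{-1}(0)$ is parametrised by $(e^{i\theta}\sqrt{P},e^{-i\theta}\sqrt P,z)$, where $P=z^{dp}-1$. There $\omega$ restricts to a $\mathbb Z_p$-invariant area form $f(z)\,\omega_{\mathbb C}$. The substitution
$$z\mapsto z\Big(2\int_0^1sf(sz)\,ds\Big)^{1/2}$$
makes $f=1$ and preserves rays. The equivariant coisotropic neighbourhood theorem now gives an $S^1$-equivariant chart (1). The rest of $L_0$ is an open Lefschetz thimble.

Fix $(m,n)$. If $m\ge3$, let $K=S^1$ act on $B_{m,n}$ as above. If $m=2$, let $K=SO(3)$ act on a Weinstein neighbourhood of $L_{2,1}=\mathbb{RP}^2$ by cotangent lifts.

**Lemma 3.1.** *A deleted neighbourhood of $L_{m,n}$ is $K$-equivariantly symplectomorphic to a deleted neighbourhood of the singular point of $\mathbb C^2/\frac1{m^2}(1,mn-1)$. Here $K$ acts through the standard torus if $m\ge3$, and as $SU(2)/\pm1$ if $m=2$.*

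*Proof.* For $m=2$ this is the standard identification of $T^*\mathbb{RP}^2\setminus\mathbb{RP}^2$ with $(\mathbb C^2\setminus0)/\mathbb Z_4$.

Let $m\ge3$. The Liouville field is a positive multiple of the gradient of $\varphi=|x|^2+|y|^2+|z|^2$, and its time $s$ flow multiplies $\mu$ by $e^s$. On $\mu^{-1}(0)$ we have $\varphi=2|w-1|+|w|^{2/m}$, so the field projects to a positive combination of $w-1$ and $w$. Hence the points with bounded forward orbit form exactly $L_{m,n}$, and its complement is the symplectisation of a large level set of $\varphi$.

Deform this level set through the surfaces $\{xy=z^m-s\}/\mathbb Z_m$, $s\in[0,1]$. At $s=0$ the surface is the stated quotient, via $(u,v)\mapsto(u^m,v^m,uv)$. Then interpolate linearly between $\varphi$ and $|u|^2+|v|^2$. The equivariant Gray theorem finishes the proof. ∎

**Lemma 3.2.** *Let $\mathcal G$ be the group of germs along $L=L_{m,n}$ of symplectomorphisms preserving $L$. Then $K\to\mathcal G$ is a weak equivalence.*

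*Proof.* Conjugation by fibre dilations retracts the germs of symplectomorphisms of a cotangent bundle that preserve the zero section onto the cotangent lifts. For $m=2$ this gives $\mathcal G\simeq\mathrm{Diff}(\mathbb{RP}^2)\simeq SO(3)$.

Let $m\ge3$. The core is the singular locus of $L$, so there is a restriction map $\mathcal G\to\mathcal G_0$ to the group of germs along the core preserving $L$. It is a fibration, because an isotopy in $\mathcal G_0$ is generated by Hamiltonians vanishing on $L$, and these can be cut off. Its fibre retracts as above onto the compactly supported diffeomorphisms of an open disc, and so is weakly contractible.

Lift an element of $\mathcal G_0$ to $T^*S^1\times\mathbb C$ and conjugate it by $(\theta,t,z)\mapsto(\theta,\varepsilon^2t,\varepsilon z)$. The lift preserves the core and its symplectic orthogonal $\ker dt$. Hence the conjugates extend smoothly to $\varepsilon=0$, with limit
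$$(\theta,t,z)\mapsto\big(f(\theta),\ (t+Q_\theta(z))/f'(\theta),\ R(\theta)z\big).$$
Here $R(\theta)\in SL_2(\mathbb R)$ permutes the $m$ rays. The quadratic form $Q_\theta$ is a universal multiple of $\omega_{\mathbb C}(Rz,R'z)$.

If $m\ne4$, the rays span at least three lines, so $R$ is a constant rotation in $\mathbb Z_m$. If $m=4$, it is such a rotation times $\mathrm{diag}(e^{b(\theta)},e^{-b(\theta)})$. Then $Q_\theta$ vanishes on the axes, and we can scale $b$ to zero within $\mathcal G_0$.

Compatibility with the deck group gives $n\equiv n\deg f\pmod m$, so $\deg f=1$. Linear interpolation deforms $f$ to a rotation. What remains is $(S^1\times\mathbb Z_m)/\mathbb Z_m=K$. ∎

**Rational blow-up.** Fix a toric minimal resolution of the singularity in Lemma 3.1, obtained by cutting off the tip of the moment wedge, and scale the cuts by $\epsilon$. Let $U_\epsilon$ be the union of $L_{m,n}$ and the closed region cut off. These $K$-invariant neighbourhoods shrink to $L_{m,n}$ as $\epsilon\to0$.

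Given a symplectic embedding $\iota$ of a neighbourhood of $U_\epsilon$ into $X$, the cuts produce a manifold $\widetilde X$. It contains a chain of spheres $\mathcal C=C_1\cup\dots\cup C_\ell$ with
$$\widetilde X\setminus\mathcal C=X\setminus\iota(U_\epsilon),\qquad \frac{m^2}{mn-1}=[-C_1^2,\dots,-C_\ell^2],$$
where brackets denote the Hirzebruch–Jung continued fraction. The group $K$ acts near $\mathcal C$. Let $o\in C_\ell$ be the toric fixed point at the free end of the chain. Its stabiliser $K_o$ is a circle in the torus. If $m\ge3$ then $K_o=K$. If $m=2$ then $\ell=1$ and $K$ is transitive on $\mathcal C$.

## 4. Compactification and the singular fibre

In Sections 4 and 5, $W$ is a connected exact symplectic 4-manifold with a toric end. This means that outside a compact set $W$ is the toric manifold over the complement of a compact set in a wedge $\{\langle u,\cdot\rangle\ge0,\ \langle u',\cdot\rangle\ge0\}$. Here $u,u'$ are independent primitive vectors in a lattice $N$. The manifolds of Theorem C have this form.

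Subdivide the complement of the cone spanned by $u,u'$ by vectors
$$u,\quad v_F,\quad v_0=-u,\quad v_1,\ \dots,\ v_k,\quad v_{k+1}=u'\qquad(k\ge1),$$
in this order, with consecutive pairs forming bases of $N$. Truncate the wedge, within the toric region, by edges with inward normals $v_F,v_0,\dots,v_k$. Symplectic cutting gives a closed manifold $X$ containing a corresponding chain of spheres
$$\mathcal D=F\cup S\cup\mathcal D',\qquad\mathcal D'=D_1\cup\dots\cup D_k .$$
The open set $X\setminus\mathcal D\subset W$ is homotopy equivalent to $W$ and can be made to contain any given compact set.

Self-intersections are given by the toric relations $v_{i-1}+v_{i+1}=-D_i^2\,v_i$, and likewise for $F$ and $S$. In particular $F^2=0$. The intersection form of $\mathcal D$ is nondegenerate, since a null vector would come from a linear function vanishing on both $u$ and $u'$.

Let $(Y,\Delta)$ be either $(X,\mathcal D)$, or $(\widetilde X,\mathcal D\cup\mathcal C)$ for a rational blow-up along a pinwheel in $X\setminus\mathcal D$. In the first case put $\mathcal C=\emptyset$ and $\ell=0$. By Mayer–Vietoris, $b_2(Y)=b_2(W)+k+2+\ell$.

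Since $\omega$ is exact off $\Delta$, its Poincaré dual is a combination of the components of $\Delta$, determined by their areas:
$$[\omega]=\sum_{A\subset\mathcal D}s_AA-\sum_jt_jC_j,\qquad s_A>0,\quad t_j>0.\tag{2}$$
Indeed, $s_A$ is $2\pi$ times the lattice distance of the edge from the origin. The $t_j$ are positive because the inverse intersection matrix of $\mathcal C$ has negative entries. They tend to zero with $\epsilon$, and **we always take $\epsilon$ so small that $t_j<s_F$ for all $j$**.

Put $r=b_2(W)+1$.

**Lemma 4.1.** *Let $J\in\mathcal J(\Delta)$. There is exactly one reducible $J$-curve $T$ of genus zero in class $F$. It has the following properties.*

1. *$T$ is a tree of embedded spheres meeting transversally. Its components together with $S$ form a basis of $H_2(Y;\mathbb Z)$.*
2. *$T=\mathcal D'\cup\mathcal C\cup E(J)$, where $E(J)$ consists of $r$ disjoint spheres. Each meets $\mathcal D'$ once and misses $F\cup S$. If $\mathcal C\neq\emptyset$, exactly one of them meets $\mathcal C$, and it does so once.*
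3. *The weighted tree of $T$ blows down to a single vertex of weight $0$. A regular neighbourhood of $S\cup T$ has boundary $S^3$.*

*Proof.* Call the image of a stable genus zero curve in class $F$ a *fibre*, and write it as a cycle $\sum m_AA$. Every $J$-curve meets $F$ nonnegatively, so $A\cdot F=0$ for each component. An irreducible curve that is orthogonal to $F$ and meets a fibre must be one of its components. Hence the fibres partition $Y$, by (Q1).

*Fibres are trees.* This is known [LZ]; here is a short proof. We have
$$\Big(\sum x_Am_AA\Big)^2=-\sum_{\{A,B\}}(x_A-x_B)^2m_Am_B\,A\cdot B .$$
So the form on the components is negative semidefinite, with kernel spanned by the fibre. The fibre is primitive because $F\cdot S=1$. Thus a nonzero proper subcycle $Z$ has $(F-Z)\cdot Z=-Z^2>0$, and some component $A$ of $F-Z$ has $A\cdot Z\ge1$. With $p_a(Z)=1+\frac12(Z^2-c_1(Z))$, adjunction gives
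$$p_a(Z+A)=p_a(Z)+p_a(A)+A\cdot Z-1\ge p_a(Z).$$
By induction, $p_a(Z)\le p_a(F)=0$ for every nonzero subcycle. Applied to the reduced fibre, this says that it is a tree of embedded spheres meeting transversally.

*Only one fibre is reducible.* By (2), every irreducible curve not contained in $\Delta$ meets $\mathcal D$, since otherwise its area would be nonpositive. Let $T$ be the fibre containing $\mathcal D'$. In a fibre other than $T$ and $F$, every component not in $\mathcal C$ must therefore meet $S$. So there is only one such component, and it has multiplicity one. If this fibre were reducible, that component would have negative square. As $C_j^2\le-2$, we would get
$$2=c_1(F)=\sum m_A(2+A^2)\le1 .$$
So all fibres other than $T$ are irreducible, and $\mathcal C\subset T$.

The exceptional classes of (Q1) are sums of fibre components. Hence $S$ and the components of $T$ generate $H_2(Y;\mathbb Z)$. They are independent by $F\cdot S=1$ and the description of the kernel above. So $T$ has $r$ components besides $\mathcal D'\cup\mathcal C$. These miss $S$, because $D_1$ accounts for $S\cdot F=1$, and so they meet $\mathcal D'$. The rest of part 2 holds because $T$ is a tree.

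For part 3, the equations $\sum m_A(2+A^2)=2$ and $m_{D_1}=1$ give a $(-1)$-sphere $A\ne D_1$. If it had three neighbours $B_i$, then $m_A\ge3$, and the subcycle $2A+B_1+B_2+B_3$ would have $p_a=1$. So $A$ has at most two neighbours and can be blown down in the weighted tree. This preserves all the numerical properties used, so we can repeat. We end with $S$ and a $0$-sphere, whose plumbing has boundary $S^3$. ∎

### Completions

A *completion* is a union $E$ of $r$ disjoint embedded symplectic spheres such that:

- each sphere meets $\mathcal D'$ and misses $F\cup S$;
- all intersections with $\Delta$ are positive, transverse and away from the nodes.

Thus $E(J)$ is a completion. A completion that is holomorphic for $J\in\mathcal J(\Delta)$ lies in $T$, and so equals $E(J)$.

For a component $A$ of $\Delta$, let $A^\circ$ be $A$ minus the nodes of $\Delta$. Fix a symplectic identification of a neighbourhood of $A^\circ$ with a neighbourhood of $A^\circ\times0$ in $A^\circ\times\mathbb C$. For $C_\ell$, use the toric chart centred at $o$. If $m=2$, where $C_\ell^\circ$ is closed, use at the point $\kappa o$ the translate of this chart by $\kappa\in K$. The constructions below are $K_o$-equivariant, so the choice of $\kappa$ is irrelevant.

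Call $E$ *vertical* if it has the form $\mathrm{pt}\times\mathbb C$ near each point of $E\cap\Delta$. By (Q6), a vertical completion equals $E(J)$ for some $J$.

**Straightening** (compare [Go]). Any compact family of completions can be deformed to vertical ones, by a deformation supported near $E\cap\Delta$. The deformation does not move $E\cap\Delta$, and vertical completions stay vertical.

To see this, write $E$ locally as the graph of a map $f$ from a small disc in $\mathbb C$ to $A^\circ$. The graph is symplectic and positive exactly when $1+\mathrm{Jac}\,f>0$. Replace $f(\xi)$ by $f(\rho_s(|\xi|)\xi)$, where $\rho_s=1-s+s\rho$. Here $\rho$ vanishes near $0$, equals $1$ outside a small interval, and satisfies $0\le x\rho'(x)\le\varepsilon$. The Jacobian is multiplied by $\rho_s(\rho_s+|\xi|\rho_s')\in[0,1+\varepsilon]$. For small $\varepsilon$ the inequality persists.

## 5. Extending germs

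**Proposition 5.1.** *Let $E$ be a vertical completion and $Z=\Delta\cup E$.*

1. *$\mathrm{Symp}_c(Y\setminus Z)$ is weakly contractible.*
2. *If $(Y',Z')$ is another such pair, every germ of symplectomorphism $(Y,Z)\to(Y',Z')$ along $Z$ extends to a symplectomorphism $Y\to Y'$, provided it takes $F$ to $F'$.*

*Proof.* **Step 1: both statements hold for $Z^-=S\cup T$.** Substitute $F=\sum m_AA$ in (2). Since $t_j<s_F$, this writes $[\omega]$ as a positive combination of all components of $Z^-$. By (Q3) and Lemma 4.1, $Z^-$ has arbitrarily small concave neighbourhoods with boundary $S^3$. Their complements are minimal, because the components of $Z^-$ span $H_2(Y)$. Now apply (Q2).

**Step 2: the sphere $F$.** Let $x_0=F\cap S$. Let $\mathcal F$ be the space of embedded symplectic spheres in class $F$ that agree with $F$ near $x_0$ and otherwise miss $Z^-$. We claim that $\mathcal F$ is weakly contractible.

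For $J\in\mathcal J(Z^-)$, take a stable curve in class $F$ through $x_0$. Since $T$ also represents $F$, each component of this curve is contained in $T$ or disjoint from $T$. By connectedness, all are disjoint from $T$. A class orthogonal to all components of $T$ is an integer multiple of $F$. So the curve is irreducible and simple, and it is embedded by adjunction. It is unique because $F^2=0$, and it depends smoothly on $J$ by automatic transversality.

Given a sphere of elements of $\mathcal F$, make them holomorphic by (Q6) and contract the resulting family in $\mathcal J(Z^-)$. Take the curves through $x_0$ and straighten them in the toric chart at $x_0$. This proves the claim.

**Step 3.** Let $\mathcal N$ be the space of germs along $Z$ of symplectic embeddings into $Y$ that are the identity near $Z^-$. By (Q4), $\mathcal N\to\mathcal F$ is a fibration with weakly contractible fibres, so $\mathcal N$ is weakly contractible. By (Q5), the map $\mathrm{Symp}_c(Y\setminus Z^-)\to\mathcal N$ is a fibration, and therefore onto. Its fibre is $\mathrm{Symp}_c(Y\setminus Z)$, which proves part 1.

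Given a germ $\phi$ as in part 2, Step 1 gives $\Phi:Y\to Y'$ agreeing with $\phi$ near $Z^-$. Then $\Phi^{-1}\phi\in\mathcal N$ is the germ of some $\Psi\in\mathrm{Symp}_c(Y\setminus Z^-)$, and $\Phi\Psi$ extends $\phi$. ∎

**Corollary 5.2.** *Let $\iota,\iota'$ embed a neighbourhood of $U_\epsilon$ in $X\setminus\mathcal D$. Suppose that, for some almost complex structures, the weighted trees $T,T'$ of the two rational blow-ups are isomorphic by a map fixing the vertices $D_i$ and $C_j$. Then $\iota'=\phi\circ\iota$ near $U_\epsilon$ for some $\phi\in\mathrm{Symp}_c(W)$.*

*Proof.* The two blow-ups are canonically identified near $\Delta$. Move the completions by Hamiltonian isotopies preserving $\Delta$ until corresponding intersection points agree, and straighten them. Corresponding spheres have equal squares, and equal areas by (2). So the identification extends along the completions by (Q4), and then globally by Proposition 5.1. Remove $\Delta$ and glue in $\iota'\circ\iota^{-1}$. ∎

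**Proof of Theorem C.** Fix the vectors $v_F$ and $v_i$. The tree $T$ has $k+\ell+r$ vertices and blows down to a single $0$-vertex. So the number of possible labelled weighted trees is finite, with a bound independent of the sizes of the cuts. Any finite set of $(m,n)$-pinwheels lies in one $X\setminus\mathcal D$ and admits a common $\epsilon$. By Corollary 5.2, the same bound applies to the number of orbits. ∎

## 6. The singular fibre for $B_{d,p,q}$

From now on $W=M$, so $r=d$.

We recall the toric end (compare [Ev2, Chapter 7]). On $\{xy=z^{dp}-1\}$, the commuting functions $(\mu,|z|^2)$ define a toric structure outside $\{\mu=0,\ |z|\le1\}$. On a regular fibre, let $2\pi I$ be the integral of $\lambda$ over a loop on which $z$ winds once and $\arg x$ is constant. Define $I'$ likewise, with $\arg y$ constant.

Use $I$ where $\mu>0$ or $|z|>1$, and $I'$ where $\mu<0$ or $|z|>1$. On $|z|>1$ we have $I'=I+dp\mu$, and we extend $I$ by this formula. Then $(\mu,I)$ are action coordinates. Their image is the wedge $\{I\ge0,\ dp\mu+I\ge0\}$ minus a segment from the origin along $\mu=0$. The group $\mathbb Z_p$ acts through the torus element $\frac1p(1,q)$. So for $M$,
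$$N=\mathbb Z^2+\mathbb Z\cdot\tfrac1p(1,q),\qquad u=(0,1),\qquad u'=(dp,1).$$

Take $v_F=-\frac1p(1,q)$. Let $v_1,\dots,v_k$ consist of $v_c=(1,0)$ and the rays of the minimal resolutions of the cones $\langle(0,-1),(1,0)\rangle$ and $\langle(1,0),(dp,1)\rangle$. Both cones have index $p\ge2$, so $1<c<k$. The rays of a minimal resolution have coordinates in $(0,1)$ with respect to the primitive generators of the cone. Hence the second coordinate $b_i$ of $v_i$ satisfies
$$-1<b_i<0\quad(1\le i<c),\qquad b_c=0,\qquad 0<b_i<1\quad(c<i\le k).\tag{3}$$

**Proposition 6.1.** *For every $J\in\mathcal J(\Delta)$, all components of $E(J)$ have square $-1$, and those missing $\mathcal C$ meet $D_c$.*

*If $\mathcal C\ne\emptyset$, then $m=p$ and $n\in\{q,p-q\}$. If moreover $n=q$, the component $E_*$ meeting $\mathcal C$ joins $D_k$ to $C_\ell$.*

*Proof.* Let $e_j,f_j$ be the absolute determinants of the parts of $\mathcal C$ before and after $C_j$, an empty chain having determinant $1$. The numbers $\alpha_j=(e_j+f_j)/m^2$ are the log discrepancies of the Wahl singularity, and they lie in $(0,1)$.

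The class $c_1(M)$ is torsion, since $M$ is finitely covered by a smooth affine hypersurface. So $c_1(Y)$ is a rational combination of the components of $\Delta$, determined by adjunction on them. The toric relations give
$$c_1(Y)=\sum_{A\subset\mathcal D}(1-b_A)A+\sum_j(1-\alpha_j)C_j,$$
where $b_A$ is the second coordinate of the normal vector of $A$. Here we use that $u$ and $u'$ both have second coordinate $1$.

By adjunction, a component of $E(J)$ that meets only $D_i$ has square $-1-b_i$. This is an integer, so $i=c$ by (3).

Suppose that $E_*$ meets $D_i$ and $C_j$. Then $E_*^2=-b_i-\alpha_j$ is a negative integer greater than $-2$. Write $e=e_j$ and $f=f_j$. We obtain $E_*^2=-1$ and
$$b_i+\frac{e+f}{m^2}=1.\tag{4}$$
In particular $b_i\ge1/m^2$, so $i>c$.

Blow down the other $d-1$ spheres in the weighted tree, which raises $D_c^2$ by $d-1$. The new chain is described by the vectors $v'_s$ obtained by applying the lattice automorphism $(a,b)\mapsto(a-(d-1)pb,\,b)$ to those $v_s$ with $s>c$. These run from $v'_0=(0,-1)$ to $v'_{k+1}=(p,1)$. The part of the chain strictly between indices $s<s'$ has absolute determinant $p\det(v'_s,v'_{s'})$. So the whole chain has absolute determinant $p^2$. If $g,h$ are the absolute determinants of the parts before and after $D_i$, then
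$$v_i'=\Big(\frac gp,\ \frac{g-h}{p^2}\Big),\qquad b_i=\frac{g-h}{p^2}.$$

The diagonal entries at $D_i$ and $C_j$ of the inverse intersection matrices of the two chains are $-gh/p^2$ and $-ef/m^2$. The intersection form of the fibre is degenerate, so its Schur complement at $E_*$ vanishes:
$$\frac{gh}{p^2}+\frac{ef}{m^2}=1.\tag{5}$$
Subtracting (4) from (5) gives
$$\frac{g(h-1)+h}{p^2}=\frac{1-(e-1)(f-1)}{m^2}.$$
The left side is positive. Hence $(e-1)(f-1)=0$ and $g(h-1)+h=p^2/m^2$. But $g>g-h=p^2b_i\ge p^2/m^2$, so $h=1$ and $m=p$.

A nonempty chain with all weights at most $-2$ has absolute determinant at least $2$. Therefore $i=k$, and $C_j$ is an end of $\mathcal C$.

The condition $v_k'\in N$ gives $g\equiv1$ and $pb_k\equiv qg\equiv q\pmod p$. So $pb_k=q$ and $g=pq+1$. Now (5) gives $ef=p(p-q)-1$. On the other hand, $ef=pn-1$ if $j=1$, and $ef=p(p-n)-1$ if $j=\ell$. Hence $n\in\{q,p-q\}$. If $n=q$ and $p\ge3$, then $q\ne p-q$ forces $j=\ell$. If $p=2$, then $\ell=1$. ∎

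Put $G=\mathrm{Symp}_c(M)$. Proposition 6.1 and Corollary 5.2 give the following.

**Corollary 6.2.** *Every pinwheel in $M$ has type $(p,q)$, and $G$ acts transitively on $\mathcal P(M)$.*

## 7. Braids from completions

Fix an embedding $\iota_0$ of a neighbourhood of $L_{p,q}$ with $\iota_0(L_{p,q})=L_0$, and use it to let $K$ act near $L_0$. From now on $\widetilde X$ is the rational blow-up along $\iota_0$.

Let $G_X=\mathrm{Symp}_c(X\setminus\mathcal D)$. Let $H_X\subset G_X$ consist of the maps that agree with an element of $K$ near $\iota_0(U_\epsilon)$. Equivalently, $H_X$ is the group of symplectomorphisms of $\widetilde X$ that are the identity near $\mathcal D$ and belong to $K$ near $\mathcal C$.

**Lemma 7.1.** *For $Y=X$ or $Y=\widetilde X$, the space $\mathcal E$ of completions is weakly contractible.*

*Proof.* By Proposition 6.1, $E(J)$ always consists of embedded $(-1)$-spheres. These are regular, so they persist as a holomorphic completion for nearby $J$. Hence $E(J)$ depends smoothly on $J\in\mathcal J(\Delta)$. Straighten a given sphere in $\mathcal E$, lift it to $\mathcal J(\Delta)$ by (Q6), and contract it there. ∎

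Recording intersection points with $\Delta$ defines a map $\mathcal E\to Q$, where
$$Q=\begin{cases}\mathrm{Conf}_d(D_c^\circ)&Y=X,\\ \mathrm{Conf}_{d-1}(D_c^\circ)\times D_k^\circ\times C_\ell^\circ&Y=\widetilde X,\ p\ge3,\\ \mathrm{Conf}_{d-1}(D_c^\circ)\times D_k^\circ&Y=\widetilde X,\ p=2.\end{cases}$$
In the last case the point on $\mathcal C$ is not recorded. The map is a fibration, since motions of the points extend to Hamiltonian isotopies preserving $\Delta$. The surface $D_c^\circ$ is an annulus and the other factors are discs. So $Q$ is aspherical, and $\pi_1Q$ is an annular braid group.

Fix a vertical completion $E$, passing through $o$ if $Y=\widetilde X$. For $\phi$ in $G_X$ or $H_X$ respectively, choose a path in $\mathcal E$ from $E$ to $\phi E$. Its image in $Q$ is a loop, whose class is independent of the path by Lemma 7.1. This defines homomorphisms
$$\beta_X:\pi_0G_X\to\pi_1\mathrm{Conf}_d(D_c^\circ),\qquad\beta'_X:\pi_0H_X\to\pi_1\mathrm{Conf}_{d-1}(D_c^\circ).$$
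They do not change if $E$ is deformed within a fibre of $\mathcal E\to Q$.

**Proposition 7.2.** *The components of $G_X$ and $H_X$ are weakly contractible. The map $\beta_X$ is an isomorphism, and $\ker\beta'_X\cong\mathbb Z$.*

*Proof.* Let $\mathcal E_0$ be the space of vertical completions in the fibre through $E$. By straightening, it is weakly equivalent to that fibre, and hence to $\Omega Q\simeq\pi_1Q$.

The relevant group acts on $\mathcal E_0$, and the action is transitive. Indeed, two elements agree near $\mathcal D$ and differ by an element of $K$ near $\mathcal C$. Corresponding spheres have equal squares and areas, so (Q4) and Proposition 5.1(2) apply. The orbit map is a fibration by (Q4) and (Q5). When $Y=\widetilde X$ and $p=2$, one first lifts the motion of the point on $\mathcal C$ to $K$. On $\pi_0$ the orbit map induces $\beta_X$ or $\beta_X'$.

It remains to show that the stabiliser of $E$ is weakly contractible in $G_X$, and weakly equivalent to $\mathbb Z$ in $H_X$. By Proposition 5.1 and (Q5), it is weakly equivalent to the group of germs along $\Delta\cup E$ that preserve $E$, are the identity near $\mathcal D$, and belong to $K_o$ near $\mathcal C$. This group is a product over the components of $E$. Components missing $\mathcal C$ contribute weakly contractible factors, by (Q4).

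For $E_*$, consider the pairs of (Q4) that are trivial near $E_*\cap\mathcal D$. They form a weakly contractible group acting transitively on the open disc $E_*\setminus\mathcal D$. So the subgroup $\mathcal B$ fixing $o$ is also weakly contractible. The tangential and normal derivatives at $o$ define a fibration $\mathcal B\to SL_2(\mathbb R)^2$. After linearising at $o$, the factor for $E_*$ is weakly equivalent to the preimage of $K_o$.

The circle $K_o$ acts effectively, so it is embedded in $SO(2)^2$. The factor is therefore weakly equivalent to
$$\Omega\big(SL_2(\mathbb R)^2/K_o\big)\simeq\Omega S^1\simeq\mathbb Z,$$
and the connecting homomorphism identifies its group of components with $\mathbb Z$. ∎

## 8. Lifting mapping classes: proof of Theorem B

For $\nu\ge2$, define $X_\nu$ by the cuts $\mu\ge-\nu$, $I\le R$ and $\mu+qI\le R'$, where $R'\gg R\gg\nu$, followed by small cuts resolving the two corners on $\mu=-\nu$. We arrange that:

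- no cut touches $\{|\mu|\le\nu-1,\ |w|\le\nu\}$;
- only the cut $\mu=-\nu$, which produces $D_c$, touches $\{-\nu\le\mu\le0,\ 1/\nu\le|w|\le\nu\}$.

After passing to a subsequence, the groups $G_\nu=G_{X_\nu}$ increase and exhaust $G$.

The function $w$ identifies $D_c^\circ$ with a round annulus containing $\Lambda$. The set $\{x=0\}=\{\mu\le0,\ w\in\Lambda\}$ closes up to a completion $E^0$ in $X_\nu$, meeting $D_c$ in $\Lambda$. Using its straightening as base point, Proposition 7.2 gives isomorphisms $\beta_\nu:\pi_0G_\nu\to\Gamma$.

Call a representative $g$ of an element of $\Gamma$ *standard* if it is the identity near $0$ and is multiplication by a $d$-th root of unity near each point of $\Lambda$. Every class has a standard representative. Every vanishing arc is $g(\gamma_0)$ for some standard $g$.

**Lemma 8.1.** *For each standard $g$ there is $\phi_g\in G$ such that $\beta_\nu(\phi_g)=[g]$ for all large $\nu$, and $\phi_g(L_0)$ is Hamiltonian isotopic to $L_{g(\gamma_0)}$.*

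*Proof.* **A smooth lift.** Fix $\delta>0$. Choose a smooth family $g_s$, $s\in\mathbb R$, of compactly supported diffeomorphisms of $\mathbb C$, each a rotation near $0$. We require $g_s=g$ for $|s|\le\delta$ and $g_s=\mathrm{id}$ for $|s|\ge2\delta$. Let $\tilde g_s$ be the compactly supported lifts to the $z$-plane.

The function $(g(w)^d-1)/(w^d-1)$ extends smoothly to $\mathbb C$ without zeros. It equals $1$ near $\Lambda\cup\{0\}$ and near infinity. Let $\vartheta(w)$ be its compactly supported argument. Let $\chi$ be a cutoff function equal to $1$ on $(-\infty,-\delta/2]$ and to $0$ on $[-\delta/4,\infty)$.

On the $p$-fold cover, $(\mu,z,\arg x)$ are coordinates where $x\ne0$, and $(\mu,z,\arg y)$ are coordinates where $y\neq0$. Define $\psi$ by
$$(\mu,z,\arg x)\mapsto\big(\mu,\ \tilde g_\mu(z),\ \arg x+\chi(\mu)\vartheta(w)\big)\qquad(x\ne0,\ \mu>-\delta),$$
$$(\mu,z,\arg y)\mapsto\big(\mu,\ \tilde g_\mu(z),\ \arg y+(1-\chi(\mu))\vartheta(w)\big)\qquad(y\ne0,\ \mu<\delta).$$
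The formulas agree on the overlap because $\arg x+\arg y=\arg(w^d-1)$. Near the fixed points $x=y=0$, and near the core $\mu=z=0$, they read $(x,y,z)\mapsto(x,y,\eta z)$ with $\eta^{dp}=1$.

So $\psi$ descends to a compactly supported, orientation-preserving, $S^1$-equivariant diffeomorphism of $M$ that preserves $\mu$. It preserves $\lambda$ near the fixed points and near the core.

**Making it symplectic.** The forms $\omega_s=(1-s)\omega+s\psi^*\omega$ are symplectic, by a convexity argument as in [KT]. Let $\xi$ generate the circle action. Away from the fixed points, take a frame $(\xi,n,e_1,e_2)$ with $e_1,e_2\in\ker d\mu$. On it, $\omega_s^2$ takes the value $2\,\omega_s(\xi,n)\,\omega_s(e_1,e_2)$. The first factor is independent of $s$. The second is affine in $s$ and has the same sign at $s=0$ and $s=1$.

Moser's method with the primitive $\psi^*\lambda-\lambda$ gives an equivariant isotopy $\sigma_s$ with $\sigma_s^*\omega_s=\omega$. It is supported in $\mathrm{supp}\,\psi$ and is the identity near the fixed points and the core. It preserves $\mu$, because $\lambda(\xi)=\mu$ implies that the primitive vanishes on $\xi$. Put $\phi_g=\psi\sigma_1$.

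**The pinwheel.** The sets $\psi\sigma_s(L_0)$ are $S^1$-invariant and lie in $\mu^{-1}(0)$, so they are Lagrangian. They are constant near the core, and they join $L_{g(\gamma_0)}$ to $\phi_g(L_0)$. A compactly supported Lagrangian isotopy of an open disc is generated by compactly supported Hamiltonians, since $H^1_c(\mathbb R^2)=0$. This gives the required isotopy. It also shows that each $L_\gamma$ is a pinwheel.

**The braid.** An invariant surface on which $d\mu\ne0$ is symplectic. So, for large $\nu$, the surfaces $\psi\sigma_s(E^0)$ are completions. They are constant near $\mathcal D$ and join $\psi(E^0)$ to $\phi_g(E^0)$. Likewise the surfaces
$$E^s=\{\mu\le0,\ w\in g_{s\mu}(\Lambda)\},\qquad 0\le s\le1,$$
are completions joining $E^0$ to $E^1=\psi(E^0)$. They are smooth and transverse to $D_c$ because $w$ and $\mu$ descend to smooth functions on the cut. Being invariant, they are $\omega$-orthogonal to $D_c$. They meet $D_c$ in $g_{-s\nu}(\Lambda)$, and this loop is the braid of $g$. ∎

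**Proof of Theorem B.** Apply Lemma 8.1 to a finite generating set of $\Gamma$. For large $\nu$, the resulting maps generate $\pi_0G_\nu$, and their images under $\beta_\nu$ do not depend on $\nu$. So the isomorphisms $\beta_\nu$ are eventually compatible with the inclusions. They define an isomorphism
$$\beta:\pi_0G\to\Gamma,\qquad\beta(\phi_g)=[g].$$
Every compact family in $G$ lies in some $G_\nu$, so the higher homotopy groups vanish by Proposition 7.2. ∎

## 9. The stabiliser: proofs of Theorem A and Corollary D

Let $\mathrm{Stab}\subset G$ be the stabiliser of $L_0$, and let $\Gamma_0\subset\Gamma$ be the stabiliser of the isotopy class of $\gamma_0$.

Let $\tau\in\Gamma_0$ be the Dehn twist about the boundary of a thin disc around $\gamma_0$. In its braid, the strand starting at $1$ circles $0$ once and the other strands are constant. So the homomorphism $\mathrm{wind}:\Gamma\to\mathbb Z$, given by the total winding number about $0$, takes the value $\pm1$ on $\tau$.

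**Proposition 9.1.** *The components of $\mathrm{Stab}$ are weakly contractible, and $\beta$ maps $\pi_0\mathrm{Stab}$ isomorphically onto $\Gamma_0$.*

*Proof.* Choose small $\epsilon_\nu$ decreasing to $0$, and let $H_\nu=H_{X_\nu}$ be defined using $\epsilon_\nu$. The increasing union $H$ of the $H_\nu$ is the preimage of $K$ under the map $\mathrm{Stab}\to\mathcal G$. This map is a fibration by (Q5). By Lemma 3.2, $H\to\mathrm{Stab}$ is a weak equivalence. The first assertion now follows from Proposition 7.2.

Each class in $\Gamma_0$ has a standard representative $g$ with $g(\gamma_0)=\gamma_0$. By Lemma 8.1, $\phi_g$ is then isotopic to an element of $\mathrm{Stab}$. So the image of $\pi_0H$ contains $\Gamma_0$. In particular, for all large $\nu$ there is $h_\tau\in H_\nu$ with $\beta(h_\tau)=\tau$. It suffices to show, for large $\nu$, that $\beta$ is injective on $\pi_0H_\nu$ with image inside $\Gamma_0$.

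*Claim. For a suitable base completion in $\widetilde X_\nu$, and every $h\in H_\nu$, the braid $\beta'(h)$ is obtained from $\beta(h)$ by deleting the strand starting at $1$.*

Replace $E^0$ by its straightening. Let $E'\subset E^0$ be the union of the $d-1$ spheres ending at $\Lambda\setminus\{1\}$. It misses $L_0$, so for small $\epsilon_\nu$ it lies in $\widetilde X_\nu\setminus\mathcal C$. Making $E'$ holomorphic there extends it to a completion $\widetilde E$. We may take $\widetilde E$ to be vertical and to pass through $o$.

Join $\widetilde E$ to $h\widetilde E$ through vertical completions, and discard the component meeting $\mathcal C$. This gives a path $E'_s$ in $X_\nu$ from $E'$ to $hE'$, whose endpoints on $D_c$ trace $\beta'(h)$. By (Q6), there are $J_s\in\mathcal J(\mathcal D)$ on $X_\nu$ making $E'_s$ holomorphic, with $E(J_0)=E^0$ and $J_1=h_*J_0$. Then $E(J_s)$ is a path of completions from $E^0$ to $hE^0$ that contains $E'_s$. It traces $\beta(h)$, which proves the claim.

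By the claim, $\ker\beta\subset\ker\beta'$ in $\pi_0H_\nu$, and $h_\tau\in\ker\beta'$. By Proposition 7.2, $\ker\beta'$ is infinite cyclic, with generator $\sigma$ say. Write $h_\tau=\sigma^j$. Applying $\mathrm{wind}\circ\beta$ gives $j=\pm1$. So $\beta$ maps $\ker\beta'$ isomorphically onto $\langle\tau\rangle$, and therefore $\beta$ is injective on $\pi_0H_\nu$.

Since $\ker\beta'$ is normal, every $g$ in the image of $\pi_0H_\nu$ satisfies $g\tau g^{-1}=\tau^{\pm1}$. Winding numbers force $g\tau g^{-1}=\tau$. If $d=1$, then $\Gamma_0=\Gamma$ and we are done. If $d\ge2$, the curve defining $\tau$ is essential, so $g$ preserves its isotopy class [FM, §3.3]. The disc it bounds contains a unique arc from $0$ to $1$ up to isotopy. Hence $g\in\Gamma_0$. ∎

**Proof of Theorem A.** By Corollary 6.2 and (Q5), the orbit map gives a surjective fibration
$$\mathrm{Stab}\to G\to\mathcal P(M).$$
In particular, the components of $\mathcal P(M)$ are the Hamiltonian isotopy classes. By Theorem B and Proposition 9.1, the first map is weakly equivalent to the inclusion of discrete groups $\Gamma_0\subset\Gamma$. So all components of $\mathcal P(M)$ are weakly contractible, and $\pi_0\mathcal P(M)=\Gamma/\Gamma_0$.

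By Lemma 8.1, the coset of $g$ corresponds to the class of $L_{g(\gamma_0)}$. Finally, $g\mapsto g(\gamma_0)$ identifies $\Gamma/\Gamma_0$ with the set of isotopy classes of vanishing arcs. ∎

**Proof of Corollary D.** (1) The group $\Gamma$ is generated by $\tau$ and the half twists along $d-1$ consecutive arcs of the unit circle between points of $\Lambda$. For each generator, choose $g_s$ supported in a thin disc around its arc, and choose $\delta$ small. Then $\phi_g$ is supported in an arbitrarily small neighbourhood of $L_0$, or of the Lagrangian sphere in $\mu^{-1}(0)$ over the arc.

The group $\pi_0\mathrm{Symp}_c(B_{p,q})$ is generated by the pintwist [ABH], and $\pi_0\mathrm{Symp}_c(T^*S^2)$ is generated by the Dehn twist [Se]. So $\phi_g$ is isotopic to a power of the corresponding twist. None of our generators is a proper power in $\Gamma$: use the winding number for $\tau$, and the exponent sum in the ordinary braid group for the half twists. Hence each power is $\pm1$.

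(2) Let $B_s$ be the image of $B$ under the time $-s$ Liouville flow. The restriction map $\mathrm{Emb}(B,M)\to\mathrm{Emb}(B_s,M)$ is homotopic to the homeomorphism given by conjugating with the Liouville flows. The $B_s$ shrink to $L_{p,q}$, by the computation of the skeleton in Lemma 3.1, which is also valid for $m=2$. So $\mathrm{Emb}(B,M)$ is weakly equivalent to the space of germs of symplectic embeddings along $L_{p,q}$. This space fibres over $\mathcal P(M)$ with fibre $\mathcal G\simeq K$. Now apply Theorem A. ∎
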